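\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\mG}{\mathcal G}
\newcommand{\mW}{\mathcal W}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\ncl}{\operatorname{ncl}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Semigroup algorithmic problems in iterated wreath products of metabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dong proved that the Identity Problem, the Group Problem and the Inverse Problem are decidable in finitely generated metabelian groups. We prove that they are decidable in every group obtained from such groups by repeatedly taking direct products, finite extensions, finitely generated subgroups, and wreath products with finitely generated virtually abelian groups. This class contains solvable groups of every derived length, including all finitely generated solvable subgroups of Thompson's group $F$. The proof rests on a non-commutative local-global principle for positive relations, which combines pushing of paths, order units and invariant means.
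\end{abstract}

\section{Introduction}
\subsection{Algorithmic problems for subsemigroups}
Let $\mG$ be a finite subset of a group, and let $\langle\mG\rangle$ be the semigroup it generates. We study three problems of Choffrut and Karhum\"aki~\cite{CK}:
\begin{enumerate}[nosep,label=(\roman*)]
\item \emph{(Identity Problem)} Is $1\in\langle\mG\rangle$?
\item \emph{(Group Problem)} Is $\langle\mG\rangle$ a group?
\item \emph{(Inverse Problem)} Given $g\in\mG$, is $g^{-1}\in\langle\mG\rangle$?
\end{enumerate}
They are undecidable in $\mathrm{SL}(4,\Z)$~\cite{BP}. Dong~\cite{Dong} showed that they are decidable in finitely generated metabelian groups, although Semigroup Membership is already undecidable in $\Z\wr\Z$~\cite{LSZ}. Decidability was then obtained for nilpotent groups by Shafrir~\cite{Sh} and by Bodart, Ciobanu and Metcalfe~\cite{BCM}. Bodart and Dong~\cite{BD} obtained it for virtually solvable matrix groups over the algebraic numbers, and extended the metabelian Group Problem to rational subsemigroups. They also point out that the Identity Problem is undecidable in some centre-by-metabelian groups with decidable word problem. So an extension of Dong's theorem to larger derived length needs a structural hypothesis.

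\subsection{Wreath products and main result}
All wreath products are restricted. Let $\mW$ be the smallest class of groups that contains the finitely generated metabelian groups and is closed under
\begin{itemize}[nosep]
\item finitely generated subgroups, finite direct products and finite extensions;
\item $G\mapsto G\wr V$, for every finitely generated virtually abelian group $V$.
\end{itemize}

\begin{thm}\label{thm:main}
The Identity Problem, the Group Problem and the Inverse Problem are decidable in every group of $\mW$.
\end{thm}

The algorithm is uniform in a suitable description of the ambient group, and it also solves the Group Problem for rational subsemigroups (Theorem~\ref{thm:tec}). We obtain no complexity bound.

The simplest new cases are $(\Z\wr\Z)\wr\Z$ and $\mathrm H_3(\Z)\wr\Z$, where $\mathrm H_3(\Z)$ is the Heisenberg group. A group in $\mW$ is either virtually metabelian or not residually finite (Lemmas~\ref{lem:nf} and~\ref{lem:dec}(iv)). Thus the new cases are not linear over any field, and Theorem~\ref{thm:main} is incomparable with the matrix theorem of~\cite{BD}.

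Bleak~\cite{Bl} embeds every solvable group of orientation-preserving piecewise linear homeomorphisms of $[0,1]$ into one of the groups $G_0=1$, $G_{d+1}=\bigoplus_{\Z}(G_d\wr\Z)$. Finitely generated subgroups of these groups belong to $\mW$.

\begin{cor}
The three problems are decidable in every finitely generated solvable subgroup of $\mathrm{PL}_+([0,1])$, and in particular of Thompson's group $F$.
\end{cor}

One cannot simply pass to a metabelian quotient, as is done for matrix groups in~\cite{BD}. Let $x,y$ generate $\mathrm H_3(\Z)$ and put $z=[x,y]$. In $\mathrm H_3(\Z)\wr\langle t\rangle$, with subscripts denoting positions, take
\[
\mG=\{t^{\pm1},\ x_0^{\pm1}z_1,\ y_0^{\pm1}z_1\}.
\]
The image of $\langle\mG\rangle$ in every metabelian quotient is a group, since all $z_k$ die there. But if $k$ is the rightmost position at which a word uses one of the last four letters, its value at $k+1$ is a positive power of $z$. So $\langle\mG\rangle$ is not a group.

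\subsection{Related work}
From~\cite{Dong} we take the description of words by graphs over $\Z^n$, their position polynomials, and the use of two parallel semi-decision procedures. The separation into a condition at positive reals and a condition at infinity comes from~\cite{Dong} and from Einsiedler, Mouat and Tuncel~\cite{EMT}. Working with automata follows~\cite{BD}. We do not use the decidability theorems of these papers, so we also get a new proof of the metabelian case. The proof has three main steps.
\begin{enumerate}[leftmargin=*]
\item We prove a local-global principle for relations whose value depends on the order of their letters. Inverse letters are first pushed into a bounded region, by an argument modelled on Bieri--Neumann--Strebel theory~\cite{BNS}. They are then removed, one abelian layer at a time. Here we use order units, as in Handelman's work on positive polynomials~\cite{Han}, and invariant means. Amenability plays a related role for non-symmetric random walks in~\cite{DS}.
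\item We show that only rational directions at infinity need to be tested. The Gr\"obner basis arguments of~\cite{EMT,Dong} are replaced by the maximal condition on normal subgroups.
\item We reduce each test to a strip of computable width, and hence to a simpler group.
\end{enumerate}
The supporting algebra adapts classical ideas of Hall~\cite{Hall}, Magnus and Mihailova. It is close in spirit to Dong's recent standard bases for Subgroup Membership in wreath products~\cite{Dong2}, which we do not use.

\section{Preliminaries}\label{sec:prelim}
Omitted proofs from this section are in Appendix~\ref{app}. We write $H'$ and $H''$ for the first two derived subgroups, ${}^gx=gxg^{-1}$, and $\ncl_H$ for normal closure. A group has \emph{max-n} if each normal subgroup is the normal closure of a finite set.

\subsection{Towers}
Let $\Lambda$ be free abelian of finite rank and write $G\wr\Lambda=B\rtimes\Lambda$, where $B=\bigoplus_\Lambda G$. The coordinates of $B$ are \emph{lamps}. The image of an element in $\Lambda$ is its \emph{displacement}. Conjugation by an element of displacement $u$ translates supports in $B$ by $u$.

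A \emph{tower} is a group given by an expression built from finite metabelian presentations with the operations
\[
G_1\times G_2,\qquad G^m\rtimes S_m,\qquad G\wr\Z^n.
\]
Its \emph{depth} is the nesting depth of the third operation. A finite extension of a subgroup of $G$ embeds in some $G^m\rtimes S_m$. If $\Z^n$ has index $m$ in $V$, then $G^m\wr\Z^n$ has index $m$ in $G\wr V$. Hence every group of $\mW$ embeds in a tower.

Towers are amenable, have decidable word problem, and have a finite subnormal series whose factors are abelian or of finite exponent. By taking derived subgroups and power subgroups, each subgroup of a tower has a characteristic series of this kind.

\begin{defn}
A finitely generated group $H$ is in \emph{normal form} if it is given as a subgroup
\begin{equation}\label{eq:nf}
H\le M\times\prod_{j=1}^p G_j\wr\Lambda_j
\end{equation}
with the following properties. The group $M$ is finitely generated metabelian, and comes with a homomorphism $\pi_0$ to a free abelian group with abelian kernel. The $G_j$ are towers and $\Lambda_j\ne0$. The displacement maps $\pi_j\colon H\to\Lambda_j$, $1\le j\le p$, are onto and have distinct kernels. We write $H_j$ for the image of $H$ in $G_j\wr\Lambda_j$, and $N_j$ for its subgroup of displacement zero.
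\end{defn}

The \emph{size} of a tower is the lexicographically largest pair $(\text{depth of }G,\,n)$ over its subexpressions $G\wr\Z^n$. Towers of depth zero have the least size.

\begin{lem}\label{lem:nf}
Given a finitely generated subgroup of a tower, one can compute a normal subgroup of finite index together with a normal form for it. This does not increase the depth or size of the ambient tower.
\end{lem}

\begin{lem}\label{lem:dec}
Let $H$ be in normal form.
\begin{enumerate}[nosep,label=(\roman*)]
\item $H_j''=[N_j,N_j]$.
\item $H''=\prod_j H_j''$.
\item Let $v\colon H\to\R$ be a homomorphism that does not vanish on $\ker\pi_j$, and fix finitely many generators of $H$. There is a constant $C$ such that every element of the factor $H_j''\le H$ is represented by a word whose prefixes all satisfy $v\le C$.
\item Every finite quotient of $H$ is metabelian.
\end{enumerate}
\end{lem}

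\begin{lem}\label{lem:maxn}
Finitely generated subgroups of towers have max-n. If $H$ is in normal form, then $\bigcap_{j=0}^p\ker\pi_j$ has finitely generated restriction to every finite set of lamps.
\end{lem}

\begin{prop}\label{prop:ker}
Given towers $U,W$, a finitely generated $H\le U\times W$ and a finite set $Y\subseteq H$, one can compute a finite set whose normal closure in $H$ is $\ncl_H(Y)\cap U$.
\end{prop}

\subsection{Automata and relators}
An \emph{automaton} is a finite directed multigraph with edges labelled in a group. A \emph{walk} may traverse an edge backwards, reading the inverse label. It is \emph{positive} if it never does so. Its label is the product of the labels read. A \emph{relator} is a closed walk with label $1$.

An automaton is \emph{reversible} if it is connected and every edge lies on a positive relator. For a strongly connected automaton, this says that the labels of the positive closed walks at a state form a group.

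A connected automaton is \emph{prepared} if the edges of a spanning tree have label $1$ and the group $H$ generated by the labels is in normal form. We can prepare a connected automaton without affecting reversibility. First let $t_q$ be the label of the tree path from a base state to $q$, and replace the label $g$ of an edge $q\to q'$ by $t_qgt_{q'}^{-1}$. Then pass to the finite cover corresponding to the subgroup of Lemma~\ref{lem:nf}, and relabel again. Positive relators lift to this cover and project from it.

\subsection{The covering graph}\label{ss:cover}
Fix a prepared automaton with edge set $E$ and labels $g_i$, $i\in E$. Put
\[
\pi=(\pi_0,\dots,\pi_p),\qquad Q=\pi(H)\cong\Z^n,\qquad N=\ker\pi.
\]
The \emph{cover} has vertices $(u,q)$, where $u\in Q$ and $q$ is a state. An edge $i\colon q\to q'$ gives edges $(u,i)$ of \emph{type} $i$, from $(u,q)$ to $(u+\pi(g_i),q')$. The cover is connected and $Q$ acts on it by translations. Hence any two vertices are joined by a walk that stays within a bounded distance of the segment between their positions. Relators lift to closed walks. From now on, walks are taken in the cover.

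The \emph{flow} of a walk is the element of $\Z[Q]^E$ that counts its traversals of each edge with signs. This is the signed version of the position polynomials of~\cite{Dong}. A closed walk has flow zero if and only if it lies in the derived subgroup of the fundamental group.

Choose some of the factors in~\eqref{eq:nf}, with product $W$. The flows of the closed walks whose label is trivial in $W$ form a $\Z[Q]$-module, and \emph{generators of this module are computable}. Indeed, give edge $i$ the extra label $(\delta_i,\pi(g_i))\in\Z^E\wr Q$, where $\delta_i$ is the $i$-th basis vector at lamp $0$. Closed walks of the automaton at the base state then give a finitely generated subgroup of $(\Z^E\wr Q)\times(Q\times W)$, to which Proposition~\ref{prop:ker} applies. We denote by $R$ the module of flows of relators.

\section{Proof of main technical result}
\begin{thm}\label{thm:tec}
Given a tower and an automaton labelled in it, one can decide whether the automaton is reversible.
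\end{thm}

In this section we state the two ingredients and deduce Theorems~\ref{thm:tec} and~\ref{thm:main}. The ingredients are proved in Sections~\ref{sec:glob}--\ref{sec:test}.

\subsection{A local-global principle}
Fix a prepared automaton. Given $v\in\R^n\setminus\{0\}$, the \emph{height} of a vertex $(u,q)$ or an edge $(u,i)$ is $v\cdot u$. A \emph{weight of direction $v$} is a function
\[
h(u,i)=v\cdot u-c_i,\qquad c_i\in\R\cup\{+\infty\}.
\]
The $c_i$ are its \emph{offsets}. An edge $e$ of finite weight is \emph{supported} if there are relators through $e$, reaching vertices of arbitrarily low height, in which all edges have weight at most $h(e)$ and all backward edges have weight less than $h(e)$. This depends only on the type of $e$. Consider the following conditions.

\begin{description}
\item[(LocR)] For every $r\in\R_{>0}^n$, the only $b\in\R_{\ge0}^E$ with $b\cdot f(r)=0$ for all $f\in R$ is $b=0$.
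\item[(LocInf)] For every $v\ne0$ there is a finite weight $h$ of direction $v$ such that each edge $e$ is traversed forwards by a relator whose backward edges have weight less than $h(e)$.
\item[Test$(v,J,\ell)$] Here $v\in\Z^n$ is primitive, $\emptyset\ne J\subseteq E$, and $\ell$ is a positive integer. There are integers $c_i\in[-\ell,0]$, $i\in J$, with maximum $0$, such that, on putting $c_i=+\infty$ for $i\notin J$, all edges of types $i\in J$ with $c_i>-\ell$ are supported.
\end{description}

\begin{thm}\label{thm:lg}
For a prepared automaton, the following are equivalent:
\begin{enumerate}[nosep,label=(\arabic*)]
\item it is reversible;
\item \textup{(LocR)} and all tests hold;
\item \textup{(LocR)} and \textup{(LocInf)} hold.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
By splicing positive relators, any finite connected subgraph of the cover lies in a positive relator. One that uses all types gives (LocR).

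Given $v,J,\ell$, choose such a relator $w$ that also visits two vertices $x,x+u$ with $v\cdot u<0$. Let $d_i$ be the largest height of an edge of type $i$ in $w$. Translate $w$ so that $\max_{i\in J}d_i=0$, and put $c_i=\max(d_i,-\ell)$ for $i\in J$. All edges of $w$ have weight at most $0$, and each type $i\in J$ with $c_i>-\ell$ occurs with weight $0$. Splicing in $w+u,w+2u,\dots$ makes the relator reach arbitrarily low.
\end{proof}

We prove $(3)\Rightarrow(1)$ in Section~\ref{sec:glob} and $(2)\Rightarrow(3)$ in Section~\ref{sec:dir}.

\subsection{Decidability}
The next proposition is proved in Section~\ref{sec:test}.

\begin{prop}\label{prop:test}
Each test reduces effectively to the reversibility of finitely many automata. If $p\ge1$ in~\eqref{eq:nf}, they are labelled in a tower of smaller size. If $p=0$, their labels generate metabelian groups that come with a map to $\Z^{n-1}$ with abelian kernel.
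\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:tec}]
We may assume that the automaton is prepared. Use induction on the size and, when $p=0$, on $n$. Since generators of $R$ are computable, (LocR) is a first-order sentence over the reals, which is decidable by Tarski's theorem. If it fails, answer no.

Otherwise run two procedures in parallel. The first searches for a positive relator through each edge of the automaton. The second searches for a failing test, using Proposition~\ref{prop:test} and the induction hypothesis. (There are no tests when $n=0$.) By Theorem~\ref{thm:lg}, exactly one of the searches succeeds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Embed the group in a tower. A non-empty finite set generates a group as a semigroup if and only if the one-state automaton with these labels is reversible. Moreover, $1\in\langle\mG\rangle$ if and only if some non-empty subset of $\mG$ has this property. Finally, $g^{-1}\in\langle\mG\rangle$ if and only if some such subset contains $g$.
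\end{proof}

\section{From local conditions to positive relators}\label{sec:glob}
Throughout this section we assume (LocR) and (LocInf).

\subsection{Pushing backward edges}
\begin{lem}\label{lem:push}
There is a finite set $F$ of edges with the following property. For every $u\in Q$, every walk can be replaced by a walk with the same endpoints and label whose backward edges all lie in $F+u$.
\end{lem}
\begin{proof}
By translation it suffices to treat $u=0$. If $n=0$, take all edges. Otherwise, for each unit vector, (LocInf) provides offsets and one relator per type. The finitely many strict inequalities involved persist for nearby directions.

By compactness, the unit sphere is covered by finitely many closed sets $K_j$, with open neighbourhoods $U_j$, offsets $c^j$ and a common $\delta>0$, such that the following holds. Each edge $(u,i)$ has a relator, a translate of one from a finite list, whose backward edges $(u',i')$ satisfy
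\[
v\cdot(u'-u)-c^j_{i'}+c^j_i<-3\delta\qquad\text{for all }v\in U_j.
\]
Choose $\varepsilon>0$ with $\varepsilon|u'-u|\le\delta$ in all these cases, and set
\[
\Phi_j(u,i)=|u|+\varepsilon\dist(u,\R_{\ge0}K_j)-c^j_i,\qquad \Phi=\min_j\Phi_j.
\]
If $j$ attains the minimum at $e=(u,i)$, then $\dist(u,\R_{\ge0}K_j)$ is bounded independently of $e$. So for all $e$ outside a finite set $F$ we have $v:=u/|u|\in U_j$, and also $|u'|-|u|\le v\cdot(u'-u)+\delta$. Each backward edge $e'$ of the corresponding relator then satisfies
\[
\Phi(e')\le\Phi_j(e')\le\Phi(e)-\delta.
\]
Replace a backward traversal of $e$ by the rest of this relator, and repeat. The process ends because $\Phi$ is bounded below.
\end{proof}

\begin{lem}\label{lem:cone}
Let $b$ be a non-negative function on the edges of the cover whose signed sum along every relator is zero. Then $b=0$.
\end{lem}
\begin{proof}
Lemma~\ref{lem:push}, applied to $e^{-1}$, gives constants $C_e$ such that $b(e)\le C_e\sum_{f\in F}b(f)$ for all such functions. If a non-zero one exists, those with $\sum_Fb=1$ therefore form a non-empty compact convex set in the product topology.

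A basis vector of $Q$ acts continuously on this set, by translation followed by normalization. The Schauder--Tychonoff theorem gives an eigenfunction with a positive eigenvalue $r_1$. The normalized eigenfunctions for $r_1$ again form a compact convex set, on which the other basis vectors act. Repeating the argument gives a non-zero function of the form $b(u,i)=b_ir^u$. This contradicts (LocR).
\end{proof}

\subsection{An order unit}
Fix a characteristic series $N=N^0\ge N^1\ge\dots\ge N^d=1$ whose factors are abelian or of finite exponent. We prove by induction on $k$ that
\begin{equation}\label{eq:ind}
\text{every edge lies on a positive closed walk with label in }N^k.
\end{equation}
For $k=d$ this is reversibility.

For $k=0$, consider the space of real circulations on the automaton with total $\pi$-value zero. It contains $f(1,\dots,1)$ for all $f\in R$. By (LocR) and linear programming duality it contains a strictly positive vector, which can be taken integral. An Euler circuit with these multiplicities gives~\eqref{eq:ind}.

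If $N^k/N^{k+1}$ has finite exponent, the induction step follows by taking powers. So let $A=N^k/N^{k+1}$ be abelian, and write it additively. We now read labels modulo $N^{k+1}$.

For each edge $e=(u,i)$ choose, equivariantly, a positive walk $\bar e$ such that $e\bar e$ is closed with label $\alpha_i\in A$. The set
\[
O_e=\{{}^g\alpha_i:\pi(g)=u\}
\]
is an $N$-orbit in $A$. Fix a vertex $o$ at position $0$. For a walk $w$, let $w^+$ be obtained by replacing each backward traversal of an edge $e$ by $\bar e$. If $w$ starts at $o$ and has label $g$, then $w^+$ has label $\err(w)g$. Here $\err(w)\in A$ is a sum with one term from $O_e$ for each backward traversal of $e$.

Let $C\subseteq A$ be the monoid of those labels of positive closed walks at $o$ that lie in $A$. Preorder $V=A\otimes\Q$ by letting $x\le y$ when $y-x\in\Q_{\ge0}C$. We record three facts.
\begin{enumerate}[label=(\alph*)]
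\item If $x\in A$ and $w$ is a closed walk at $o$ with label $-x$, then $\err(w)-x\in C$. By Lemma~\ref{lem:push}, we can choose $w$ with backward edges in any given translate of $F$.
\item If $x\in C$ and $g\in N$, there is $x_0\in C$ with $m\,{}^gx+x_0\in C$ for all integers $m\ge0$.
\item If $y\in O_e$, there is $x_0\in C$ with $my+x_0\in C$ for all integers $m\ge0$.
\end{enumerate}
For (b) and (c), use the walks $p^+\gamma^m(p^{-1})^+$, where $\gamma$ is a positive closed walk with label $x$, respectively $e\bar e$, and $p$ is a suitable walk from $o$.

\begin{lem}\label{lem:orbit}
Every orbit $O_e$ is bounded above in $V$.
\end{lem}
\begin{proof}
Take $y\in O_e$ and lift it to $N$. The image of $N$ in $M$ is abelian, so $N$ acts on this lift through its restriction to finitely many lamps. By Lemma~\ref{lem:maxn} there are $x_1,\dots,x_s\in N$ generating this restriction. We take this list closed under inversion, with $x_{t'}=x_t^{-1}$.

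Since all $\Lambda_j$ are non-zero, we can choose $u\in Q$ whose image in each $\Lambda_j$ is far from the origin. Elements of $O_f$, for $f\in F+u$, then have lifts whose supports avoid those of all the $x_t$. They therefore commute with the $x_t$.

Pushing backward edges into $F+u$ gives positive closed walks $P_0,P_1,\dots,P_s$ at $o$, with labels $z_0-y$ and $z_tx_t$, where $z_0,\dots,z_s\in A$ commute with all the $x_t$. In particular $z_t+z_{t'}\in C$. If $x=x_{t_1}\cdots x_{t_m}$ with $m\ge1$, the walk $P_{t_1}\cdots P_{t_m}P_0^mP_{t_m'}\cdots P_{t_1'}$ shows that
\[
m(z_0-{}^xy)+\sum_{l=1}^m(z_{t_l}+z_{t_l'})\in C.
\]
Dividing by $m$ gives ${}^xy\le z_0+\sum_{t=1}^s(z_t+z_{t'})$. This bound is independent of $x$.
\end{proof}

By (a) and (c), every element of $V$ has an upper bound in $C$. Choose $z\in C$ that bounds the orbits $O_f$, $f\in F$. By (a), every element of $V$ is at most a positive multiple of $z$. In other words, $z$ is an order unit.

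\subsection{Averaging}
\begin{proof}[Proof of $(3)\Rightarrow(1)$ in Theorem~\ref{thm:lg}]
It suffices to show that $z\le0$. Indeed, every element of $A$ then has a positive multiple in $C$. Each edge lies on a positive closed walk at $o$ with label in $A$, as in (c). A power of this walk can be cancelled by a positive walk, which gives~\eqref{eq:ind} for $k+1$.

Suppose that $z\not\le0$. The Hahn--Banach theorem, applied to $x\mapsto\inf\{m\in\Q:x\le mz\}$, gives an additive map $\varphi\colon V\to\R$ with $\varphi(C)\ge0$ and $\varphi(z)=1$. By Lemma~\ref{lem:orbit}, $\varphi$ is bounded above on every $O_e$. By (b), the map $x\mapsto\varphi({}^gx)$ is monotone for each $g\in N$.

Use (a) to find $y=y_1+\dots+y_s\ge z$ with $y_t\in O_{e_t}$. There is $m>0$ such that ${}^{g^{-1}}y\le mz\le my$ for all $g\in N$. Consequently
\begin{equation}\label{eq:low}
\varphi({}^gy)\ge1/m\qquad(g\in N).
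\end{equation}

For $g\in H$ and a state $q$, define
\[
\psi(g,q)=\inf\{\varphi(a):a\in A,\ ag\text{ labels a positive walk from }o\text{ to }(\pi(g),q)\}.
\]
The construction $w\mapsto w^+$ shows that this set is non-empty. It is bounded below, since all these walks can be closed up by one fixed positive walk with label in $g^{-1}A$. Also $\psi(ag,q)=\psi(g,q)-\varphi(a)$ for $a\in A$.

For an edge $i\colon q\to q'$ of the automaton, put
\[
\Delta(g,i)=\psi(g,q)-\psi(gg_i,q')\ge0.
\]
These differences, taken along $e\bar e$ starting from $g$, add up to $\varphi({}^g\alpha_i)$. Hence $\Delta(\cdot,i)$ is bounded on each coset of $N$.

Let $\mu$ be a right-invariant mean on $N$, and define
\[
b(u,i)=\mu\big(x\mapsto\Delta(xg,i)\big),\qquad\text{where }\pi(g)=u.
\]
By right invariance this does not depend on $g$. Along a relator the signed sum of the differences $\Delta$ telescopes to zero, so the signed sum of $b$ is zero. But by~\eqref{eq:low}, the sum of $b$ along the walks $e_t\bar e_t$, $1\le t\le s$, is at least $1/m$. This contradicts Lemma~\ref{lem:cone}.
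\end{proof}

\section{From rational directions to all directions}\label{sec:dir}
\subsection{Reduced relators}
Fix $v\ne0$ and let $L=\{u\in Q:v\cdot u=0\}$. Call the factor $G_j\wr\Lambda_j$ \emph{aligned} if $u\mapsto v\cdot u$ factors through $Q\to\Lambda_j$. Let $B^v$ be the product of $\Z[Q]^E$ and the base groups of the aligned factors.

Every lamp of $B^v$ has a height. The lamps of one height form a \emph{row}, on which $L$ has finitely many orbits. For a finite set $I$ of rows, restriction is a homomorphism $B^v\rtimes L\to B^v_I\rtimes L$, and the target embeds in a tower.

To the edge $(0,i)$ assign the element of $B^v$ formed by its flow and by the lamp values of $g_i$ in the aligned factors. Extend this assignment to all edges by translation. The \emph{holonomy} $\hol(w)$ of a walk is the product of these elements along it, with inverses for backward edges. If $\Theta$ is a connected $L$-invariant subgraph with a vertex $x$, then
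\[
\Pi(\Theta,x)=\{(\hol(\gamma),\lambda):\lambda\in L,\ \gamma\text{ is a walk in }\Theta\text{ from }x\text{ to }x+\lambda\}
\]
is a subgroup of $B^v\rtimes L$ that maps onto $L$.

Let $R^v$ be the module of flows of closed walks whose label is trivial in $M$ and in all non-aligned factors. It is central in $B^v$. A \emph{reduced relator} is a closed walk with holonomy in $R^v$. Every relator is a reduced relator. Conversely:

\begin{lem}\label{lem:lift}
There is a constant $C$ with the following property. A reduced relator that visits a vertex $o$ can be turned into a relator by inserting at $o$ a closed walk that rises at most $C$ above $o$.
\end{lem}
\begin{proof}
The label of a reduced relator is trivial in the aligned factors. By the definition of $R^v$, it is congruent modulo $[N,N]$ to an element that is trivial in $M$ and in the other factors. By Lemma~\ref{lem:dec}(i), it lies in the product of the $H_j''$ over the non-aligned factors. Apply Lemma~\ref{lem:dec}(iii) to its inverse, and convert words to walks using the spanning tree.
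\end{proof}

\subsection{Passing to a limit}
\begin{lem}\label{lem:limit}
Let $h_k$ be weights of directions $v_k\to v$, with $v_k\perp L$. Suppose that their offsets are $+\infty$ outside a set $J$ and converge to finite limits on $J$. Let $h$ be the limit weight, and let $e$ be an edge that is supported for every $h_k$.

Then, for all large $k$, some relator traverses $e$ forwards, and each of its backward edges $e'$ satisfies
\[
h(e')<h(e),\qquad\text{or}\qquad h(e')=h(e)\ \text{ and }\ h_k(e')<h_k(e).
\]
\end{lem}
\begin{proof}
We start from a relator for $h_k$ and remove its edges of $h$-weight above $h(e)$, one level at a time.

\emph{One level.} Let $s$ be a finite value of $h$. Let $\Omega_s^+$ and $\Omega_s^-$ be the components of the graphs $\{h\le s\}$ and $\{h<s\}$ that contain all sufficiently low vertices. A component of either graph that contains $x$ and $x+u$, with $v\cdot u<0$, contains all $x+mu$, $m\ge0$. So every other component is finite modulo $L$. The set of edges of weight $s$ is also finite modulo $L$. Hence $\Omega_s^+\setminus\Omega_s^-$ is finite modulo $L$.

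Choose an $L$-equivariant retraction $\rho\colon\Omega_s^+\to\Omega_s^-$ sending vertices to vertices and edges to walks. There is a finite set $I$ of rows outside which $\hol(\rho w)$ and $\hol(w)$ agree for every walk $w$. Fix a vertex $x\in\Omega_s^-$, and put
\[
\Pi=\Pi(\Omega_s^-,x)R^v,\qquad T=\Pi\cap B_I^v.
\]

The restriction $\Pi_I$ of $\Pi$ to $I$ is finitely generated. Indeed, only finitely many edges of $\Omega_s^-/L$ affect these rows. Deleting them leaves finitely many components, and the loops in each component contribute a subgroup of a conjugate of $L$. The restriction of $R^v$ is a finitely generated $\Z[L]$-module.

By Lemma~\ref{lem:maxn}, $T$ is the normal closure of a finite set in $\Pi_I$. Choose walks realizing, modulo $R^v$, this set and generators of $\Pi_I$. They lie in a connected $L$-invariant subgraph $\Theta_s\subseteq\Omega_s^-$ that is finite modulo $L$. Every element of $T$ is then congruent modulo $R^v$ to the holonomy of a closed walk in $\Theta_s$ at $x$. Enlarge $\Theta_s$ to contain the images under $\rho$ of all edges outside $\Omega_s^-$.

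Let $w\subseteq\Omega_s^+$ be a reduced relator with an edge of weight $s$. Then $\rho w$ meets $\Theta_s$. After rebasing it at $x$ along $\Theta_s$, its holonomy lies in $TR^v$. So inserting a closed walk in $\Theta_s$ turns $\rho w$ into a reduced relator. Thus \emph{we can remove the part of $w$ outside $\Omega_s^-$ while adding only edges of $\Theta_s$}.

\emph{Uniformity.} There are finitely many classes of values $s$ modulo $v\cdot Q$, and we make the choices so that $\Theta_{s+v\cdot u}=\Theta_s+u$. The finite differences $s-h(e')$, for $e'\in\Theta_s$, then form a finite set of positive numbers. The $h_k$ are $L$-invariant. So for all large $k$ and all $s$, every edge of $\Theta_s$ has smaller $h_k$-weight than every edge of $h$-weight $s$.

Moreover $e\in\Omega^+_{h(e)}$. Otherwise its component in $\{h\le h(e)\}$ would be finite modulo $L$. For large $k$, every edge leaving this component would have $h_k$-weight above $h_k(e)$. Supporting relators could then not reach arbitrarily low.

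\emph{Descent.} Fix a large $k$ and a vertex $o$ that is very low for both $v$ and $v_k$. Take a sufficiently low relator supporting $e$ for $h_k$, and attach a low detour to $o$ and back. We obtain a reduced relator $w$ such that
\begin{itemize}[nosep]
\item $w$ visits $o$ and traverses $e$ forwards;
\item its edges have $h_k\le h_k(e)$, with strict inequality for backward edges.
\end{itemize}
If the largest $h$-weight $s$ on $w$ exceeds $h(e)$, then $w\subseteq\Omega_s^+$, and we apply the operation above. It preserves both properties, since $e$ and $o$ lie in $\Omega_s^-$ and all new edges have $h_k<h_k(e)$. It lowers the largest $h$-weight.

All finite weights that arise are obtained from weights of the first walk by repeatedly subtracting members of a finite set of positive numbers. Only finitely many of them exceed $h(e)$, so the process stops. Finally apply Lemma~\ref{lem:lift} at $o$, which adds only edges with $h<h(e)$.
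\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(3)$ in Theorem~\ref{thm:lg}]
Fix $v\ne0$. Choose $v_k\to v$ that are positive multiples of primitive integer vectors in $L^\perp$. Let $\emptyset\ne J\subseteq E$. After rescaling, the tests give weights $h_k$ of direction $v_k$, with offsets $c^k$ of maximum $0$ on $J$, for which all types $i\in J$ with $c_i^k>-k$ are supported.

Pass to a subsequence along which $c_i^k\to c_i\in[-\infty,0]$ for $i\in J$. The set $T\subseteq J$ of types with finite limit is non-empty. Let $h$ be the limit weight on these types.

Up to a common translation and the action of $L$ on each edge, there are finitely many pairs of edges with equal $h$-weight. We may assume that their $h_k$-comparison is independent of $k$. It is then given by comparing numbers $d_i$ attached to the types $i\in T$. To define these, choose edges of one common $h$-weight for each class of types with congruent offsets modulo $v\cdot Q$, and take their $h_k$-weights for one fixed $k$.

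For any $\ell$ and all large $k$, raising the offsets on $J\setminus T$ to $-\ell$ keeps the types in $T$ supported. So Lemma~\ref{lem:limit} gives the following. For every $\ell$, each edge $e$ with type in $T$ is traversed forwards by a relator whose backward edges are of three kinds:
\begin{enumerate}[nosep,label=(\roman*)]
\item edges with type outside $J$;
\item edges with type in $T$ and with lexicographically smaller pair $(h,d)$ than $e$;
\item edges with type in $J\setminus T$ and height at most $h(e)-\ell$.
\end{enumerate}

Apply this to $J=E$ to obtain $T_1$, then to $J=E\setminus T_1$ to obtain $T_2$, and so on. This partitions $E$ into blocks $T_1,\dots,T_m$. We use the weight
\[
(u,i)\longmapsto v\cdot u-c_i+\eta d_i+C_t\qquad(i\in T_t),
\]
with $C_1\le\dots\le C_m=0$ chosen from right to left. Once $C_t,\dots,C_m$ are fixed, choose one relator for each type in $T_t$, with $\ell$ so large that its edges of kind (iii) are strictly lighter than $e$ when $\eta=0$. Then choose $C_{t-1}$ so negative that the same holds for its finitely many edges of kind (i), whatever the remaining constants are. At the end, a sufficiently small $\eta>0$ preserves these inequalities and deals with kind (ii). This proves (LocInf).
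\end{proof}

\section{Decidability of the tests}\label{sec:test}
A test involves finitely many weights. Fix one of them, $h$, and an edge $e$ with $h(e)=0$. We have to decide whether $e$ is supported. Heights are now integers, and we choose $\tau\in Q$ with $v\cdot\tau=1$.

Let $\Omega=\{h\le0\}$, and call the edges of negative weight \emph{free}. Let $\Sigma$ be the graph of all edges with type outside $J$. The edges of $\Sigma$ are free, and so are all edges of height below $-\ell$. At positive heights, $\Omega$ coincides with $\Sigma$.

Fix generators of $R^v$, computed as in Subsection~\ref{ss:cover}. Compute an integer $r\ge1$ with the following properties.
\begin{enumerate}[label=(r\arabic*)]
\item The endpoints and the holonomy of an edge of height $k$ lie at heights in $[k-r,k+r]$. The generators of $R^v$ are supported in the rows $[-r,r]$.
\item Any two vertices are joined by a walk whose heights stay within $r$ of the interval between their heights.
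\item Let $X$ be the cover or a component of $\Sigma$. Either the heights in $X$ vary by at most $r$, or there is $u$ with $v\cdot u<0$ such that each vertex $x\in X$ is joined in $X$ to $x\pm u$ by walks staying within $r$ of the height of $x$.
\end{enumerate}
For (r3), compute the displacement group of each connected component of the corresponding finite automaton. The first case is the one in which $v$ vanishes on this group.

Fix a vertex $o$ of height $-\ell-r-1$, and put $a=\ell+10r$. Call a walk \emph{admissible} if it lies in $\Omega$ and its backward edges are free. By (r2) and Lemma~\ref{lem:lift},
\begin{equation}\label{eq:supp}
e\text{ is supported}\iff\text{some admissible reduced relator passes through }e\text{ and }o.
\end{equation}
We will bound the heights needed in such a reduced relator.

\subsection{Folding}
Let $w$ be a walk in $\Omega$ whose endpoints have the height of $o$, and suppose that its largest height is $k>a$. Consider a maximal subwalk $\beta$ at heights at least $k-2r$ that reaches height $k$. Its endpoints $x,y$ have height less than $k-r$. So the second case of (r3) applies to its component in $\Sigma$.

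Replace $\beta$ by the walk from $x$ to $x+u$, followed by $\beta+u$, followed by the walk from $y+u$ to $y$. Both subwalks are free and lie at heights in $[k-3r,k]$, and the new one stays below $k$. There is a symmetric move below $-a$, using the whole cover in place of $\Sigma$. Repeating these moves \emph{folds} $w$ into the heights $[-a',a']$, for any prescribed $a'\ge a$. The traversals of edges of weight $0$ are unchanged.

A \emph{lasso} is a walk $p\gamma p^{-1}$ in $\Omega$, where the \emph{tail} $p$ starts at $o$ and the \emph{head} $\gamma$ is closed. A folding move multiplies the holonomy of a walk from $o$ on the left by the holonomy of a lasso.

Put $k_0=a+1-3r$. For $k\ge k_0$, let $A^k\le B^v$ be generated by
\begin{itemize}[nosep]
\item the holonomies of lassos with head at heights in $[k,k+3r]$;
\item the translates of the generators of $R^v$ by vectors of height $k$.
\end{itemize}
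This group is supported in the rows $[k-r,k+4r]$. Define $A^{-k}$ symmetrically.

\begin{lem}\label{lem:lasso}
Free lassos suffice in the definition of $A^{\pm k}$, and $A^{\pm(k+1)}=\tau^{\pm1}A^{\pm k}$.
\end{lem}
\begin{proof}
Take a lasso with head in $[k,k+3r]$. Edges of its tail of height below $k-2r$ do not affect its holonomy. Keep those maximal subwalks of the tail at heights at least $k-4r$ that reach height $k-2r$. They lie in $\Sigma$, in components for which the second case of (r3) holds. Their endpoints, apart from the end of the tail, have height below $k-3r$.

For any $k'\ge k_0$, translate these subwalks and the head by $(k'-k)\tau$. Join each of the endpoints above to $o$, by descending with (r3) until below $o$ and then using (r2). These connections are free and stay below $k'-2r$. We obtain a free lasso whose holonomy is the translate of the original one. This proves both assertions.

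On the negative side the argument is the same, with (r2) providing the connections directly.
\end{proof}

\subsection{Reduction to a strip}
\begin{lem}\label{lem:strip}
One can compute $b$ such that the reduced relator in~\eqref{eq:supp}, if it exists, can be chosen at heights in $[-b,b]$.
\end{lem}
\begin{proof}
Let $\Theta$ be the component of $o$ in the graph of free edges, and put $\Pi=\Pi(\Theta,o)R^v$. By folding, the restriction of $\Pi$ to a finite set of rows is generated by $R^v$ and by the walks in an explicit strip. This strip is finite modulo $L$, so we can compute generators of the restriction.

Each $A^k$ is the normal closure in $\Pi$ of a computable finite set. Indeed, modulo $L$ the possible heads lie in a finite graph. In each component of this graph, they form the kernel of a map from the fundamental group to $L$.

By Lemma~\ref{lem:lasso} and the stabilization lemma (Lemma~\ref{lem:chain}), we can compute $m$ such that every element of $\prod_{k\ge k_0}A^k$ supported in rows at most $k_0+4r$ belongs to
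\[
D_+=A^{k_0}\cdots A^{k_0+m}.
\]
Define $D_-$ symmetrically. Find free walks that realize, modulo $R^v$, the normal generators of $D_\pm$ and generators of the restriction of $\Pi$ to the rows occupied by $D_\pm$. Let $b\ge a$ bound the absolute values of their heights. Every element of $D_\pm$ is then congruent modulo $R^v$ to the holonomy of a free closed walk at $o$ within $[-b,b]$.

Now let $w$ be as in~\eqref{eq:supp}, based at $o$, and fold it to a walk $\bar w$ within $[-a,a]$. Then
\[
\alpha_+\alpha_-\hol(\bar w)=\hol(w)=\sigma_+\sigma_0\sigma_-,
\qquad \alpha_\pm\in\prod_{k\ge k_0}A^{\pm k}.
\]
Here $\sigma_+,\sigma_0,\sigma_-$ collect the translates of the generators of $R^v$ by heights at least $k_0$, strictly between $-k_0$ and $k_0$, and at most $-k_0$, respectively.

The equation shows that $\alpha_+\sigma_+^{-1}$ is supported in rows at most $a+r<k_0+4r$. So it lies in $D_+$. Likewise $\alpha_-\sigma_-^{-1}\in D_-$. Prepending the corresponding free closed walks to $\bar w$ gives the required reduced relator.
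\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
Take the part of $\Omega$ at heights in $[-b,b]$, modulo $L$. Use $Q=L\oplus\Z\tau$ to choose representatives, and label each edge by its holonomy modulo $R^v$ and its $L$-displacement. Add a reversed copy, with the inverse label, of each free edge. Positive relators of this automaton correspond to admissible reduced relators in the strip.

By~\eqref{eq:supp} and Lemma~\ref{lem:strip}, $e$ is supported if and only if some subautomaton containing the images of $e$ and $o$ is reversible. With $I=[-b-r,b+r]\cap\Z$, the labels lie in the tower
\[
\big((\Z[Q]^E/R^v)\rtimes Q\big)\times\prod_{j\text{ aligned}}G_j^{I}\wr L_j,
\]
where $L_j$ is the image of $L$ in $\Lambda_j$. The first factor is metabelian, and $L_j$ has corank one in $\Lambda_j$. So the size drops if $p\ge1$. If $p=0$, the labels lie in $(\Z[Q]^E/R^v)\rtimes L$, and $L\cong\Z^{n-1}$.
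\end{proof}

\appendix
\section{Omitted proofs from Section~\ref{sec:prelim}}\label{app}
We use two classical facts. Finitely generated metabelian groups have max-n~\cite{Hall}. Given finitely many elements of a group with a finite metabelian presentation, one can compute a finite metabelian presentation of the subgroup they generate, on these generators~\cite[Theorem~3.3]{BCR}.

\subsection{Normal forms}
\begin{proof}[Proof of Lemma~\ref{lem:nf}]
Unfold the expression of the tower. Split direct products. For a factor $G^m\rtimes S_m$, pass to the subgroup of finite index that maps into $G^m$. If all displacements in a factor $G\wr\Z^n$ are zero, the image lies in a finite power of $G$, and we continue with that power.

We end with metabelian factors, with product $M$, and wreath factors with non-zero displacements. Pass to a normal subgroup of finite index whose image in $M/M'$ is torsion-free, and replace $M$ by the image of this subgroup. This gives $\pi_0$.

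If the displacements in a factor $G\wr\Z^n$ form the lattice $\Lambda$, all supports lie in finitely many cosets of $\Lambda$. So the image lies in some $G^m\wr\Lambda$. Finally, merge factors whose displacement maps have the same kernel, by taking the direct product of their lamp groups.
\end{proof}

Note that a subgroup of finite index of a group in normal form has a normal form, by regrouping cosets as above.

\begin{proof}[Proof of Lemma~\ref{lem:dec}]
(i) Let $x,y\in N_j$, and let $s\in H_j$ have non-zero displacement. For large $k$, the elements $x\cdot{}^{s^k}(x^{-1})$ and $y\cdot{}^{s^{2k}}(y^{-1})$ of $H_j'$ have commutator $[x,y]$. The other inclusion follows from $H_j'\le N_j$.

(ii) and (iii). We show $H_j''\le H''$ and (iii) together, by downward induction on $\ker\pi_j$ under inclusion. Choose $g\in\ker\pi_j$ with $\pi_l(g)\ne0$ for all $l\ge1$ such that $\ker\pi_j\not\subseteq\ker\pi_l$. Choose $s\in H$ with $\pi_j(s)\ne0$. For (iii), require also $v(g)<0$ and $v(s)\le0$. Such a $g$ exists because a lattice is not a finite union of sublattices of smaller rank.

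Let $x,y\in H'$. For large $m$, the $j$-th component of $\hat g=s^mgs^{-m}$ has support disjoint from those of $x_j$ and $y_j$. For large $k$, consider
\[
c=[{}^{\hat g^k}x,\ {}^{\hat g^{2k}}y]\in H''.
\]
Its $j$-th component is $[x_j,y_j]$ and its $M$-component is trivial. If $\pi_l(g)\ne0$, its $l$-th component is trivial, by disjointness of supports. The remaining components lie in groups $H_l''$ with $\ker\pi_l\supsetneq\ker\pi_j$, and can be cancelled by induction.

For large $k$, the values of $v$ on the prefixes of the displayed word are bounded above in terms of $s$ and $g$ only. The elements $[x_j,y_j]$ generate $H_j''$, and $v$ vanishes on them. This proves (iii) and $\prod_jH_j''\le H''$. The reverse inclusion is clear.

(iv) Let $P$ be normal of finite index in $H$. In the proof of (i), take $s\in P_j$. The two elements used there then lie in $P_j\cap N_j$. Applying (i) and (ii) to $P$ gives $H_j''\le P_j''\le P$.
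\end{proof}

\subsection{The maximal condition}\label{ss:rows}
Let $H\le G\wr\Z^n=B\rtimes\Z^n$ be finitely generated, with surjective displacement map and $n\ge1$. Divide the lamps into rows according to their last coordinate. Let $H_0$ be the kernel of the last coordinate of the displacement, and let $t\in H$ have last coordinate $1$.

Then $H_0$ is generated by the elements $t^kxt^{-k}$, for $k\in\Z$ and $x$ in a computable finite set. For a finite interval $I$ of rows, the restriction of $t^kxt^{-k}$ to $I$ is constant for $k$ beyond an explicit bound, in each direction. So the restriction $P_I\le G^I\wr\Z^{n-1}$ of $H_0$ has a computable finite generating set.

\begin{proof}[Proof of Lemma~\ref{lem:maxn}]
Max-n passes to finite extensions and finite subdirect products. By Lemma~\ref{lem:nf} and induction on the size, it suffices to treat $H$ as above, assuming that all $P_I$ have max-n. We need only consider normal subgroups $K\le B$.

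Consider the elements of $K$ supported in non-negative rows. Their restrictions to row $0$ form a normal subgroup of $P_{\{0\}}$. By max-n, there is $m$ such that all these restrictions come from elements of $K$ supported in the rows $[0,m]$. Cancelling lowest rows one at a time shows that $K$ is the normal closure of $K\cap B_{[0,m]}$. This is a normal subgroup of $P_{[0,m]}$, so it is the normal closure of a finite set.

For the second assertion, first let $Z$ be a finite set of lamps in the $j$-th factor. Every $x\in N_j$ agrees on $Z$ with $x\cdot{}^{s^k}(x^{-1})\in H_j'$ for large $k$. So the restriction in question equals that of $N_j$. Only finitely many edges of the Cayley graph of $\Lambda_j$, for the generators of $H$, affect $Z$. Collapsing the other edges shows that this restriction is a quotient of the fundamental group of a finite graph.

For general $Z$ we get a finite subdirect product of finitely generated groups with max-n. Such a product is finitely generated: the kernel of the projection that omits one factor is the normal closure of a finite set in that factor.
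\end{proof}

\subsection{Computing kernels}
\begin{lem}[Stabilization]\label{lem:chain}
Let $B=\bigoplus_{k\in\Z}B_k$ be a direct sum of rows, let $L$ act on each row, and suppose that each $B_k\rtimes L$ is given inside a tower. Let $\Pi\le B\rtimes L$ have restrictions $\Pi_I$ to finite sets of rows with computable finite generating sets.

Let $\tau$ be an automorphism of $B$ with $\tau B_k=B_{k+1}$. Let $A\le B$ be supported in the rows $[r',r]$, and suppose that each $\tau^kA$, $k\ge0$, is the normal closure in $\Pi$ of a computable finite set. Put $A_m=A\cdot\tau A\cdots\tau^mA$.

Then one can compute $m$ such that every element of $\bigcup_kA_k$ supported in rows at most $r$ lies in $A_m$. The computation uses Proposition~\ref{prop:ker} only for restriction maps between the groups $\Pi_I$.
\end{lem}
\begin{proof}
Let $U_m$ consist of the elements of $A_m$ supported in rows at most $r$. These groups form an ascending chain of normal subgroups of $\Pi_{[r',r]}$, which stabilizes by Lemma~\ref{lem:maxn}. Since
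\[
U_{m+1}=(A\cdot\tau U_m)\cap B_{\le r},
\]
the chain is constant from any $m$ with $U_{m+1}=U_m$.

Compute normal generators of $U_{m+1}$ by Proposition~\ref{prop:ker}, and enumerate $A_m$ to look for them. Doing this for all $m$ in parallel finds such an $m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ker}]
It suffices to compute $H\cap U$. Indeed, the fibre product
\[
\langle(h,h),(1,y):h\in H,\ y\in Y\rangle\le H\times H
\]
is finitely generated. Its elements with trivial first coordinate and with second coordinate in $U$ form $1\times(\ncl_H(Y)\cap U)$. We use induction on the depth $d$.

\emph{Step 1: one wreath factor.} Let $G^U,G^W$ have depth less than $d$, and let $H\le(G^U\times G^W)\wr\Z^n$. We compute the kernel $K$ of the map $h\mapsto\bar h$ to $G^W\wr\Z^n$, by induction on $n$. When $Y$ lies in the base group, the fibre product above is again of this form, with the same $n$. So we also obtain $K\cap\ncl_H(Y)$.

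The case $n=0$ holds by induction on $d$. For $n\ge1$, regroup cosets so that the displacement map is onto, and use the notation of Subsection~\ref{ss:rows}. Compute normal generators of $H\cap B$ from a presentation of $\Z^n$. Let $A$ be their normal closure in $H_0$, and let $\tau$ be conjugation by $t$. Every element of $H\cap B$ has a conjugate in some $A_k$.

Apply Lemma~\ref{lem:chain} to $\bar A$ and $\bar H_0$ to obtain $m$. This uses only Step~1 for $n-1$. Suppose that $c=a\cdot\tau c'\in K$, with $a\in A$, $c'\in A_{k-1}$ and $k>m+1$. Then $\tau\bar c'=\bar a^{-1}$, so $\bar c'=\bar c_0$ for some $c_0\in A_m$. Hence
\[
c=(a\cdot\tau c_0)\cdot\tau(c_0^{-1}c')\in(K\cap A_{m+1})\cdot\tau(K\cap A_{k-1}).
\]
By induction on $k$, the group $K$ is the normal closure of $K\cap A_{m+1}$. The latter is computed by Step~1 for $n-1$.

\emph{Step 2: metabelian quotients.} Let $P$ be in normal form, of depth at most $d$, with $s$ generators. Let $R_j\le\Z[\Lambda_j]^s$ be the module of flows, in the Cayley graph of $\Lambda_j$, of the words that are trivial in $P_j$. It is computed by Step~1, after attaching flow labels to the generators as in Subsection~\ref{ss:cover}.

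A word of displacement zero represents an element of $[N_j,N_j]=P_j''$ if and only if its flow lies in $R_j$. This has two consequences. First, add generators of $R_j$ to the group with flow labels. Its elements with trivial flow and displacement then form $P_j''$, so Step~1 computes normal generators of $P_j''$. Second, by Lemma~\ref{lem:dec}(ii), we have an explicit embedding
\[
P/P''\hookrightarrow M\times\prod_j\big(\Z[\Lambda_j]^s/R_j\big)\rtimes\Lambda_j.
\]
So we can compute a finite metabelian presentation of $P/P''$ on the given generators.

\emph{Step 3: the general case.} Let $K=H\cap U$, and let bars denote images in $W$. After replacing $H$ by a subgroup of finite index containing $K$, we may assume that $\bar H$ has a normal form. Let $P$ be a normal subgroup of finite index of $H$, in normal form. Then $\bar P$ has a normal form too. We compute $K$ in three layers.

By Lemma~\ref{lem:dec}(ii), $K\cap P''=\prod_j(K\cap P_j'')$. In the construction of the normal form, each lamp group splits as $G_j^U\times G_j^W$, according to the origin of its factors. So Steps~1 and~2 compute these intersections.

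The image of $K\cap P$ in $P/P''$ is the kernel of $P/P''\to\bar P/\bar P''$. It is normally generated by the relations of the presentation of $\bar P/\bar P''$ from Step~2.

Finally, $H/KP$ is a finite quotient of $\bar H$, so it is metabelian by Lemma~\ref{lem:dec}(iv). Hence $KP/P$ is normally generated in $H/P$ by $(H/P)''$ and the relations of $\bar H/\bar H''$.

For the last two layers, preimages in $K$ of these finitely many generators are found by enumeration. Together with the first layer, they normally generate $K$. When $d=0$ there are no wreath factors, and Step~1 is not needed.
\end{proof}

\end{document}
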